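\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,mathtools,geometry}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{conv}[thm]{Convention}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\avg}{avg}
\makeatletter
\let\c@equation\c@thm
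\makeatother
\numberwithin{equation}{section}

\title[Volume growth and the fundamental group at infinity]{On the topology at infinity of manifolds with nonnegative Ricci curvature and slow volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how much volume an open manifold with nonnegative Ricci curvature needs in order to be non-abelian at infinity. If the volume growth is $o(r^{4/3})$, then the fundamental group at infinity is virtually abelian. This is sharp in every dimension $n\ge4$, by the Tian--Yau metrics. Below growth order $3/2$, the only further groups are, up to finite index, products of the Heisenberg group with $\Z^k$. Both results come from a general inequality: on an end of sublinear diameter growth, a nilpotent group $N$ at infinity forces volume growth of order at least $1+\sup\scal^2/|\Ric|^2$, the supremum being over the left-invariant metrics on $N$. No curvature upper bound, noncollapsing, or finiteness of topological type is assumed.
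\end{abstract}

\maketitle
\tableofcontents
\parskip=4pt

\section{Introduction}

An open (complete and noncompact) manifold with $\Ric\ge0$ has at least linear volume growth \cite{Cal,Yau}, and its topology is restricted when the growth is close to this minimum. Under linear volume growth, $\pi_1(M)$ is finitely generated by Sormani \cite{Sor00} and virtually abelian by Navarro--Pan--Zhu \cite{NPZ24}, and Huang--Huang \cite{HH} obtained a splitting of the universal cover. Virtual abelianness was extended in \cite{NPZ26a} to manifolds with sublinear diameter growth and subquadratic relative volume growth. It fails without a growth assumption \cite{Wei}.

These theorems give no information when $\pi_1(M)$ is finite, although the end of $M$ may still carry a large group. For instance, the complement $X$ of a smooth cubic in $\mathbb{CP}^2$ has $\pi_1(X)=\Z_3$, while its end is a half-line times a Heisenberg nilmanifold. Tian--Yau \cite{TY} constructed a complete Ricci-flat metric on $X$, whose volume growth is $r^{4/3}$ \cite{Hein,HSVZ}. We show that this exponent is forced by the topology of the end, in all dimensions and for all metrics with $\Ric\ge0$.

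Manifolds of linear volume growth can have infinite topological type \cite{Men}, so we use the following notion.

\begin{defn}
Fix a geodesic ray $\gamma$ in each end of $M$. For compact sets $K\subseteq L$, let $U_L$ be the component of $M\setminus L$ containing the tail of $\gamma$, and consider the image of $\pi_1(U_L)\to\pi_1(M\setminus K)$, with base points identified along $\gamma$. We call $M$ \emph{semistable at infinity} if, for each end and each $K$, this image is independent of $L$ once $L$ is large. The stable images are the \emph{groups at infinity} of $M$.
\end{defn}

If $M$ is the interior of a compact manifold, then the fundamental group of each boundary component is a group at infinity. We write $H^3(\Z)$ for the integral Heisenberg group.

\begin{mainthm}\label{thm:A}
Let $M$ be an open manifold with $\Ric\ge0$ and $\vol B_r(p)=o(r^{4/3})$. Then $M$ is semistable at infinity, and each of its groups at infinity contains some $\Z^k$ with finite index.
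\end{mainthm}

\begin{mainthm}\label{thm:B}
Let $M$ be an open manifold with $\Ric\ge0$ and $\vol B_r(p)=O(r^{\alpha})$, where $\alpha<3/2$. Then $M$ is semistable at infinity, and each of its groups at infinity contains some $\Z^k$ or $H^3(\Z)\times\Z^k$ with finite index.
\end{mainthm}

The numbers $4/3$ and $3/2$ come from an invariant of nilpotent groups. For a non-abelian simply connected nilpotent Lie group $N$ and a left-invariant metric $Q$ on it, set
$$\kappa(Q)=\frac{\scal(Q)^2}{|\Ric(Q)|^2},\qquad \kappa(N)=\sup_Q\kappa(Q).$$
This is the Ricci pinching functional; a nilsoliton, when it exists, attains the supremum \cite{Lau,LW}. For the Heisenberg group of dimension $2m+1$, one has $\kappa=m/(m+2)$.

\begin{mainthm}\label{thm:C}
Let $M$ be an open manifold with $\Ric\ge0$ and $\operatorname{diam}\partial B_r(p)=o(r)$, the diameter being extrinsic. Then $M$ is semistable at infinity, and its groups at infinity are finitely generated and virtually nilpotent. If one of them has a finite-index subgroup that is a lattice in a non-abelian simply connected nilpotent Lie group $N$, then
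$$\liminf_{r\to\infty}\frac{\log\vol B_r(p)}{\log r}\ge1+\kappa(N).$$
\end{mainthm}

\begin{rems}
(1) The products $X\times T^{n-4}$ show that $o(r^{4/3})$ cannot be replaced by $O(r^{4/3})$ in Theorem \ref{thm:A} for any $n\ge4$. Together with flat cylinders, they realize every group in Theorem \ref{thm:B} up to finite index.\\
(2) Taking $K=\emptyset$ in Theorem \ref{thm:A} and using Sormani's loops-to-infinity theorem \cite{Sor01}, one recovers the virtual abelianness of $\pi_1(M)$ proved in \cite{NPZ24}.\\
(3) For no closed manifold $F$ does $X\times F$ carry a complete metric with $\Ric\ge0$ and volume growth $o(r^{4/3})$. Thus there are obstructions to linear volume growth that $\pi_1(M)$ does not detect.\\
(4) Theorem \ref{thm:C} is deduced from a statement about a single end. For that statement, the exponent $1+\kappa(N)$ is attained by a Ricci-flat end whenever $N$ has a lattice and a nilsoliton and $\kappa(N)<1$; see Proposition \ref{prop:model}.
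\end{rems}

We prove sharpness among \emph{complete} manifolds with $\Ric\ge0$ only for the groups in Theorem \ref{thm:B}. The other cases are left open here.

\begin{quest}
For which $N$ with $1/2\le\kappa(N)<1$ is the bound in Theorem \ref{thm:C} attained by a complete manifold with $\Ric\ge0$?
\end{quest}

We now describe the proof. It is convenient to work with a class of spaces that is closed under restriction and finite covers.

\begin{defn}\label{def:end}
An \emph{end} is a connected Riemannian manifold $E$, of dimension $n\ge2$, together with a proper $1$-Lipschitz function $r\colon E\to(s_0,\infty)$, where $s_0>0$, and a unit speed curve $\gamma\colon(s_0,\infty)\to E$ with $r(\gamma(s))=s$. We set
$$v(s)=\vol\{s\le r\le2s\},\qquad \eps(s)=\sup_{r(x)\ge s}\frac{d(x,\gamma(r(x)))}{r(x)},$$
and call $E$ \emph{thin} if $\eps(s)\to0$ as $s\to\infty$.
\end{defn}

The basic example is an unbounded component of $M\setminus\overline{B_{s_0}}(p)$, with $r=d(p,\cdot)$ and $\gamma$ a ray from $p$. We will see that, on a thin end with $\Ric\ge0$, the loops that can be pushed to infinity form a finitely generated virtually nilpotent subgroup $\Gamma(E)\subseteq\pi_1(E)$.

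\begin{thm}[Growth Theorem]\label{thm:growth}
Let $E$ be a thin end with $\Ric\ge0$, and let $N$ be a non-abelian simply connected nilpotent Lie group. Suppose that $\rho\colon\pi_1(E)\to N$ is a homomorphism such that $\rho(\Gamma(E))$ spans the vector space $N/[N,N]$. Then for each left-invariant metric $Q$ on $N$ there are $c,C,s_1>0$ such that
$$v(s)\ge c\,s^{1+\kappa(Q)}\exp\Big(-C\int_{s_1}^s\sqrt{\eps(\sigma)}\,\frac{d\sigma}{\sigma}\Big)\qquad\text{for all }s\ge s_1.$$
\end{thm}

The second ingredient makes the integral above converge.

\begin{thm}[Thinness]\label{thm:thin}
Let $M^n$ be an open manifold with $\Ric\ge0$ and $\vol B_r(p)=O(r^\alpha)$, where $\alpha<3/2$. Then there is $\delta>0$ with the following property. For each ray $\gamma$ from $p$ and all large $s_0$, the component of $M\setminus\overline{B_{s_0}}(p)$ containing the tail of $\gamma$ satisfies $\eps(s)=O(s^{-\delta})$.
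\end{thm}

The covers of an end are incomplete, so the splitting arguments of \cite{NPZ24,HH} are not available. Instead, we represent $\rho$ by a flat connection form $A$ with values in the Lie algebra $\n$ of $N$, in the gauge $d^*A=0$. Averaging its Gram matrix over the level sets of a harmonic function gives a path in the symmetric space of inner products on $\n$. We prove two estimates on this path. First, at radius $s$ the Lie bracket has norm $O(1/s)$. By convexity of the logarithm of this norm, the path must then have travelled a distance at least $\sqrt{\kappa(Q)}\log s-C$. Second, the Bochner formula bounds its length by $(\log s\cdot\log(v(s)/s))^{1/2}$, with constant exactly one, up to errors controlled by $\eps$. Comparing the two gives the Growth Theorem.

The closest earlier argument is that of \cite{NPZ26b}. There the radial Ricci curvature of a cohomogeneity one limit space controls a path of left-invariant metrics, and this bounds the dimension in terms of $\pi_1(M)$. Our level set integrals belong to the circle of monotonicity formulas of Colding \cite{Col}; see Yan--Zhu \cite{YZ} for linear volume growth. The relation between the norm of a Lie bracket and Ricci curvature is the moment map picture surveyed in \cite{Lau}. Whether slow volume growth forces sublinear diameter growth is asked, for relative growth, in \cite{NPZ26a}; see also \cite[Section 1.3]{Int}. We need a power rate, which we obtain by Cabr\'e's contact set method \cite{Cab}, and we do not claim that $3/2$ is optimal in Theorem \ref{thm:thin}.

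\noindent\textbf{Organization of the paper.} Section \ref{sec:pre} collects facts on coclosed forms and left-invariant metrics. Section \ref{sec:growth} proves the Growth Theorem and derives Theorems \ref{thm:A}--\ref{thm:C}, assuming Theorem \ref{thm:thin}, which is proved in Section \ref{sec:thin}. Appendix \ref{sec:app} treats small values of $\kappa$ and the model ends.

\section{Preliminaries}\label{sec:pre}

\subsection{Estimates under nonnegative Ricci curvature}
On an end, the closed ball of radius $\ell<r(x)-s_0$ about $x$ is compact, and the same holds on its covers. Hence, when $\Ric\ge0$, we may use the local forms of volume comparison, the Poincar\'e, Sobolev, mean value and Harnack inequalities \cite{SC}, and the Cheng--Yau gradient estimate. We write $\avg$ for a mean value.

\begin{lem}\label{lem:moser}
Let $B_{4s}$ be a relatively compact ball with $\Ric\ge0$, and let $\alpha$ be a smooth $1$-form on it with $d^*\alpha=0$. Then
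$$\sup_{B_s}|\alpha|^2+s^2\avg_{B_s}|\nabla\alpha|^2\le C(n)\Big(\avg_{B_{2s}}|\alpha|^2+s^2\sup_{B_{2s}}|d\alpha|^2\Big).$$
\end{lem}

\begin{proof}
By the Bochner formula, $\frac12\Delta|\alpha|^2\ge|\nabla\alpha|^2-\langle d^*d\alpha,\alpha\rangle=|\nabla\alpha|^2-|d\alpha|^2+\Div Y$, where $|Y|\le|\alpha||d\alpha|$. So $\phi=|\alpha|^2+s^2\sup|d\alpha|^2$ satisfies
$$\tfrac12\Delta\phi\ge|\nabla\alpha|^2-s^{-2}\phi+\Div Y,\qquad|Y|\le s^{-1}\phi.$$
Moser iteration bounds $\sup\phi$. Integrating against the square of a Lipschitz cutoff bounds $\int|\nabla\alpha|^2$.
\end{proof}

\subsection{Left-invariant metrics}
Let $\mu$ be the bracket of a non-abelian nilpotent Lie algebra $\n$. For an inner product $Q$ with orthonormal basis $X_i$, write $[X_i,X_j]=\sum_kc_{ijk}X_k$ and $|\mu|_Q^2=\sum_{i<j,k}c_{ijk}^2$. We give the space of inner products the symmetric metric in which a path $Q(t)$ has speed
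\begin{equation}\label{eq:speed}
\tfrac12\big(\tr(Q^{-1}Q')^2\big)^{1/2}.
\end{equation}
Passing to dual inner products is an isometry.

\begin{lem}\label{lem:convex}
For any inner products $Q,Q_1$ on $\n$, we have $\kappa(Q)\ge1/3$ and
$$\dist(Q,Q_1)\ge\sqrt{\kappa(Q)}\,\log\big(|\mu|_Q/|\mu|_{Q_1}\big).$$
\end{lem}

\begin{proof}
Choose a $Q$-orthonormal basis that is $Q_1$-orthogonal, with $Q_1$-lengths $e^{x_i}$. Then $\dist(Q,Q_1)=|x|$ and $|\mu|^2_{Q_1}=\sum c_{ijk}^2e^{2(x_k-x_i-x_j)}$. By Jensen's inequality,
\begin{equation}\label{eq:weight}
\log|\mu|_{Q_1}\ge\log|\mu|_Q+\langle w,x\rangle,\qquad w=|\mu|_Q^{-2}\sum_{i<j,k}c_{ijk}^2(e_k-e_i-e_j).
\end{equation}
On a nilpotent group, $\Ric(X,X)=-\frac12\sum_i|[X,X_i]|^2+\frac12\sum_{i<j}\langle[X_i,X_j],X\rangle^2$. It follows that $w_l=-\Ric(X_l,X_l)/\scal$. Hence $|w|\le\kappa(Q)^{-1/2}$, which proves the distance bound. In a basis diagonalizing $\Ric$ we have $|w|=\kappa(Q)^{-1/2}$, while $w$ is a convex combination of vectors of length at most $\sqrt3$.
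\end{proof}

\section{Flat connections on thin ends}\label{sec:growth}

Throughout Sections \ref{subsec:group}--\ref{subsec:length}, $E$ is a thin end with $\Ric\ge0$. The constants $c,C>0$ may depend on $E$, $N$, $\rho$ and $Q$, but not on the scale.

\subsection{The group of a thin end}\label{subsec:group}
Let $\tilde\gamma$ be a lift of $\gamma$ to the universal cover $\widetilde E$. For $g\in\pi_1(E)$, put $|g|_s=d(\tilde\gamma(s),g\tilde\gamma(s))$. For a small constant $\eta=\eta(n)$ chosen below, consider the finite set
$$S(s)=\{g\in\pi_1(E):|g|_s\le\eta s\}.$$
Let $E_s$ be the component of $\{r>s\}$ containing the tail of $\gamma$. The next proof adapts Sormani's midpoint argument \cite{Sor00}.

\begin{prop}\label{prop:group}
There are $s_1\ge2$ and a virtually nilpotent subgroup $\Gamma=\Gamma(E)$ of $\pi_1(E)$ such that, for all $s\ge s_1$:\\
(1) $\Gamma$ is generated by $S(s)$, and also by its elements with $|g|_s\le20\eps(s/2)s$;\\
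(2) each of the sets $S(s)$ and $S(s_1)$ consists of words of length at most $s^C$ in the other;\\
(3) $\Gamma$ is the image of $\pi_1(E_s)\to\pi_1(E)$.
\end{prop}

\begin{proof}
Let $0<\ell=|g|_s\le\eta s$, with $s\ge4s_0$, and let $m$ be a midpoint of $\tilde\gamma(s)$ and $g\tilde\gamma(s)$. We claim that $|r(m)-s|\le\ell/10$ if $\eta$ is small. Otherwise, take counterexamples with $\ell/s\to0$ and rescale by $\ell^{-1}$. The curves $\tilde\gamma$ subconverge to a line, so the limit splits as $\R\times Y$ \cite{CC96}. The limit of $r-s$ is $1$-Lipschitz and equals the $\R$-coordinate on that line, hence everywhere. As this coordinate is affine along geodesics, we get a contradiction.

Suppose now that $\ell\ge20\eps(s/2)s$. By the claim, $m$ is within $\ell/10+2\eps(s/2)s\le\ell/5$ of some $h\tilde\gamma(s)$. Thus $g=h\cdot h^{-1}g$ is a product of two elements with $|\cdot|_s\le0.7\ell$. Iterating, we see that for large $s$ the set $S(s)$ and its elements with $|g|_s\le20\eps(s/2)s$ generate the same group. Moreover, each element of $S(s)$ is a product of four elements with $|\cdot|_s\le\eta s/2$. These lie in $S(s')$ whenever $|s-s'|\le\eta s/10$. A bounded number of such steps passes from $s$ to $2s$ or back, which gives (1) and (2).

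Subdividing a loop in $E_s$ and joining the division points to $\gamma$ by short paths, we write it as a product of elements of sets $S(s')$ with $s'>s$. Conversely, $S(2s)$ is represented by loops in $E_s$. This proves (3).

By Kapovitch--Wilking \cite[Theorem 1]{KW}, there is $\eps_0(n)>0$ such that, on a relatively compact ball $B_R$ with $\Ric\ge0$, the image of $\pi_1(B_{\eps_0R})\to\pi_1(B_R)$ is virtually nilpotent. Taking $R=s/4$ and $\eta\le\eps_0/4$ shows that $\Gamma$ is virtually nilpotent.
\end{proof}

\begin{lem}\label{lem:cover}
Let $\Gamma_0\subseteq\Gamma$ have finite index, and let $\widehat E\to E_{s_1}$ be the finite cover defined by the preimage of $\Gamma_0$ in $\pi_1(E_{s_1})$. Then $\widehat E$ is a thin end, with $\hat\eps(s)\le C\eps(s/2)$ for large $s$, and $\Gamma(\widehat E)$ maps onto $\Gamma_0$.
\end{lem}

\begin{proof}
Lift $r$ and $\gamma$. By Proposition \ref{prop:group}(1), the fiber over $\gamma(s)$ has diameter at most $20[\Gamma:\Gamma_0]\eps(s/2)s$. This bounds $\hat\eps$. The last assertion follows from Proposition \ref{prop:group}(3).
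\end{proof}

\subsection{A harmonic time function}
Choose a closed connected domain $D\subseteq\{r\ge s_1\}$, with smooth compact boundary, that contains all points of large $r$. Exhaust it by smooth compact connected domains $D_k\supseteq\partial D$. Let $b_k$ be harmonic on $D_k$, zero on $\partial D$, and a positive constant on the rest of $\partial D_k$. After normalizing at a point, a subsequence converges to a positive harmonic function $b$ vanishing on $\partial D$.

The \emph{flux} of a coclosed form $\alpha$ is $\int\langle\alpha,d\chi\rangle$, where $\chi$ is any Lipschitz function equal to $0$ near the inner boundary and to $1$ near infinity. We scale $b$ and the $b_k$ so that $db$ has flux $1$. The maximum principle for the $b_k$ gives, for large $s$,
\begin{equation}\label{eq:maxprinciple}
b\le\max_{r=s}b\ \text{ on }\{r\le s\},\qquad b\ge\min_{r=s}b\ \text{ on }\{r\ge s\}.
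\end{equation}

\begin{conv}
In \emph{units at scale $s$}, we divide distances and $r$ by $s$, the volume measure by $v(s)$, and $b$ by $s^2/v(s)$. Hypersurface measure is rescaled so that the coarea formula holds. The flux of $db$ is still $1$. An \emph{annulus} is a set $\{r_1\le r\le r_2\}$ with $r_1,r_2\in[1/50,50]$ independent of $s$. We write $\eps$ for $\eps(s/100)$ and $\|\cdot\|$ for the $L^2$ norm, and we always take $s$ large.
\end{conv}

Every annulus is covered by a chain of boundedly many small balls centered on $\gamma$. In particular, its volume is comparable to $1$.

\begin{lem}\label{lem:b}
In units at scale $s$, the following hold on every annulus.\\
(1) $\vol\{|r-\sigma|\le\ell\}\le C\ell$ for $\ell\ge\eps$.\\
(2) $|\nabla b|\le C$ and $\|\Hess b\|\le C$.\\
(3) $b(y)-b(x)\ge c\,(r(y)-r(x))-C\eps$ whenever $r(y)\ge r(x)$.
\end{lem}

\begin{proof}
(1) For small $\ell$, the distance from $\gamma(\sigma/2)$ differs from $r-\sigma/2$ by at most $C\eps$ on this set. Apply volume comparison for annuli centered at $\gamma(\sigma/2)$.

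(2) Let $O$ be the oscillation of $b$ on $\{1/2\le r\le2\}$. By \eqref{eq:maxprinciple}, we may apply the Harnack inequality to $b-\min_{r=1/2}b$ on $\{r\ge1/2\}$ and to $\max_{r=2}b-b$ on $\{r\le2\}$. Hence the oscillation of $b$ on any annulus, slightly enlarged, is at most $CO$. The level sets of $b_k$ are compact and carry flux tending to $1$, so the coarea formula gives $\int|\nabla b|^2\le CO$ there. Since $|\nabla b|^2$ is subharmonic, $O^2\le C\sup|\nabla b|^2\le CO$. This bounds $|\nabla b|$, and Lemma \ref{lem:moser} bounds the Hessian.

(3) Let $\ell\ge\eps$ be small, and let $\chi(r)$ increase linearly from $0$ to $1$ on $[\sigma,\sigma+\ell]$. By (1) and the gradient estimate,
$$1=\int\langle db,d\chi\rangle\le C\sup_{\sigma\le r\le\sigma+\ell}|\nabla b|\le\frac C\ell\Big(\max_{r=\sigma+2\ell}b-\min_{r=\sigma-\ell}b\Big),$$
where we used \eqref{eq:maxprinciple}. By (2), $b$ oscillates by at most $C\eps$ on each level of $r$. This proves (3) when $r(y)-r(x)=3\ell$. Larger differences are handled by adding boundedly many such inequalities, and smaller ones by (2).
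\end{proof}

By Lemma \ref{lem:b} and \eqref{eq:maxprinciple}, the level sets $\Sigma_t=\{b=t\}$ meeting an annulus are compact and have diameter at most $C\eps$. Put $W=|\nabla b|$ and $\nu=\nabla b/W$; the set $\{W=0\}$ has measure zero. For a function $\phi\in W^{1,2}_{\rm loc}$, define
$$\bar\phi(t)=\int_{\Sigma_t}\phi\,W\,dA.$$
This is an average, since $\int_{\Sigma_t}W\,dA=1$. It is absolutely continuous in $t$, because
\begin{equation}\label{eq:bar}
\bar\phi(t)-\bar\phi(t')=\int_{\{t'<b<t\}}\langle\nabla\phi,\nabla b\rangle.
\end{equation}

\begin{lem}\label{lem:average}
In units at scale $s$, we have $\|\phi-\bar\phi\circ b\|\le C\eps\|\nabla\phi\|$. Here the left norm is over an annulus, and the right norm is over its $C\eps$-neighborhood.
\end{lem}

\begin{proof}
Cover the range of $b$ by consecutive intervals $J$ of length $\eps$. By Lemma \ref{lem:b}, the sets $b^{-1}(J)$ lie in balls $B_J$ of radius $C\eps$ and volume at most $C\eps$, with bounded overlap. Let $c_J=\avg_{B_J}\phi$. The Poincar\'e inequality gives $\|\phi-c_J\|_{B_J}\le C\eps\|\nabla\phi\|_{B_J}$. By \eqref{eq:bar} and the coarea formula,
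$$\sup_J|\bar\phi-c_J|\le\frac1\eps\int_{B_J}|\phi-c_J|W^2+\int_{B_J}|\nabla\phi|W\le C(\vol B_J)^{1/2}\|\nabla\phi\|_{B_J}.$$
Thus $\|\bar\phi\circ b-c_J\|_{b^{-1}(J)}\le C\eps\|\nabla\phi\|_{B_J}$. Square and sum over $J$.
\end{proof}

Let $H$ be the restriction of $\Hess b$ to $\nu^\perp$, and set
$$a(t)=\overline W(t),\qquad f(t)=\int_{\Sigma_t}\frac{|H|^2}{W^2}\,dA.$$

\begin{lem}\label{lem:a}
The function $a$ is nonincreasing, and $a''\ge f$ as distributions. In units at scale $s$, on every annulus,
$$c\le a\le C,\qquad\int f\,dt\le C,\qquad\|W-a\circ b\|\le C\eps.$$
\end{lem}

\begin{proof}
Where $W>0$, the Bochner formula gives $W\Delta W\ge|\Hess b|^2-|\nabla W|^2\ge|H|^2$. Approximating $W$ by $(W^2+\zeta)^{1/2}$ with $\zeta\to0$, we get $\Delta W\ge|H|^2/W$ as distributions. For a test function $\chi\ge0$,
$$\int\chi''a\,dt=\int W\Delta(\chi\circ b)\ge\int(\chi\circ b)\frac{|H|^2}W=\int\chi f\,dt.$$
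In particular, $a$ is convex. In the original units, $a\le Cs/v(s)$ on $\{s\le r\le2s\}$, and $b$ increases by at least $cs^2/v(s)$ across this set. Hence $a'$ is never positive.

Return to units at scale $s$. By Cauchy--Schwarz, $1/a(t)\le\operatorname{area}(\Sigma_t)$, so $\int dt/a\le\int W\le C$. Using monotonicity and a slightly larger annulus, we get $a\ge c$. A bounded convex function has bounded derivative on smaller intervals, which bounds $\int f\,dt$. The last estimate follows from Lemma \ref{lem:average} and $|\nabla W|\le|\Hess b|$.
\end{proof}

\subsection{Coclosed forms on a thin end}
For smooth coclosed $1$-forms $\alpha,\beta$, define
$$P_{\alpha\beta}(t)=\int_{\Sigma_t}\big(\langle\alpha,\beta\rangle-2\alpha(\nu)\beta(\nu)\big)W\,dA.$$
We identify forms with vector fields. Then $-P_{\alpha\beta}$ is the flux through $\Sigma_t$ of the field $\alpha(\nabla b)\beta+\beta(\nabla b)\alpha-\langle\alpha,\beta\rangle\nabla b$. Computing its divergence, we find that $P_{\alpha\beta}$ is absolutely continuous and satisfies the stress--energy identity
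\begin{equation}\label{eq:stress}
P_{\alpha\beta}'(t)=-\int_{\Sigma_t}\big(2\Hess b(\alpha,\beta)+d\alpha(\beta,\nabla b)+d\beta(\alpha,\nabla b)\big)\frac{dA}W.
\end{equation}

\begin{lem}\label{lem:forms}
In units at scale $s$, let $\alpha,\beta$ be smooth coclosed forms of zero flux on an annulus. Suppose that $\|\alpha\|$, $\|\beta\|$, $\sup|d\alpha|$ and $\sup|d\beta|$ are at most $\Lambda$. Then on any strictly smaller annulus,
$$\sup|\alpha|+\|\nabla\alpha\|\le C_\Lambda,\qquad\|\alpha(\nu)\|+\|\langle\alpha,\beta\rangle-P_{\alpha\beta}\circ b\|\le C_\Lambda\eps.$$
\end{lem}

\begin{proof}
The first bound is Lemma \ref{lem:moser}. The function $\phi=\alpha(\nabla b)$ therefore satisfies $\|\nabla\phi\|\le C_\Lambda$. Since the flux vanishes, $\phi$ is $L^2$-orthogonal to the functions of $b$ on every set $b^{-1}(I)$. So $\|\phi\|\le\|\phi-\bar\phi\circ b\|\le C_\Lambda\eps$ there. The identity $(a\circ b)\alpha(\nu)=\phi+(a\circ b-W)\alpha(\nu)$ and Lemma \ref{lem:a} now bound $\|\alpha(\nu)\|$.

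By Lemma \ref{lem:average}, $\langle\alpha,\beta\rangle$ is $C_\Lambda\eps$-close in $L^2$ to its level set average. It remains to treat $q=\overline{\alpha(\nu)\beta(\nu)}$. This function is bounded, and $\int|q|\,dt\le\int|\alpha(\nabla b)\beta(\nabla b)|\le C_\Lambda\eps^2$. Since $1\le CW^2+C(W-a\circ b)^2$, we conclude that
$\|q\circ b\|^2\le C\int q^2\,dt+C_\Lambda\eps^2\le C_\Lambda\eps^2.$
\end{proof}

From now on we use the dyadic regions
$$t_j=b(\gamma(2^j)),\qquad\Omega_j=\{t_j\le b\le t_{j+1}\}.$$
In units at scale $2^j$, the set $\Omega_j$ agrees with $\{1\le r\le2\}$ up to layers of width $C\eps$.

\begin{lem}\label{lem:gronwall}
In Lemma \ref{lem:forms}, let $s=2^j$, and let $I\supseteq[t_j,t_{j+1}]$ be an interval with $b^{-1}(I)$ in the smaller annulus. Suppose also that $\|\iota_{\nabla b}d\alpha\|\le\Lambda\eps$ and $\avg_{\Omega_j}|\alpha|^2=1$. If $j$ is large depending on $\Lambda$, then $P_{\alpha\alpha}\ge c$ on $I$, where $c>0$ is independent of $\Lambda$ and $\alpha$.
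\end{lem}

\begin{proof}
Write $P=P_{\alpha\alpha}$. By Lemma \ref{lem:forms}, $P\ge1/2$ at some point of $[t_j,t_{j+1}]$. By \eqref{eq:stress} and the same lemma,
$$|P'|\le2k|P|+\theta,\qquad k(t)=\int_{\Sigma_t}|\Hess b|\frac{dA}W,\qquad\int_I\theta\,dt\le C_\Lambda\eps.$$
Here $\int_Ik\,dt\le C$ by Lemma \ref{lem:b}. Gronwall's inequality gives $|P|\ge\frac12e^{-2C}-C_\Lambda\eps$ on $I$, and so $P$ stays positive.
\end{proof}

\subsection{A Coulomb gauge of polynomial growth}
Fix $N$ and $\rho$ as in Theorem \ref{thm:growth}. Choose a basis $X_1,\dots,X_m$ of $\n$ with $[\n,X_i]\subseteq\operatorname{span}(X_{i+1},\dots,X_m)$, and use it to fix norms $|\cdot|$ on $\n$, $\n^*$ and $\Lambda^2\n^*$. Let $V_i\subseteq\n^*$ be spanned by the first $i$ dual basis vectors. Define $\partial\colon\n^*\to\Lambda^2\n^*$ by $\partial\xi(X,Y)=-\xi([X,Y])$. Then $\partial V_i\subseteq\Lambda^2V_{i-1}$.

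Let $u$ be a locally Lipschitz map to $N$, defined on the part of $\widetilde E$ where $r$ is large, with $u(gx)=\rho(g)u(x)$. Then $A=u^{-1}du=\sum A_iX_i$ descends to $E$. Its components $A_\xi=\xi\circ A$ satisfy the Maurer--Cartan equation
\begin{equation}\label{eq:MC}
dA_\xi=(\partial\xi)(A\,\cdot,A\,\cdot).
\end{equation}
If $\partial\xi=0$, then $A_\xi$ is closed, and its period on $g\in\Gamma$ is $\xi(\log\rho(g))$.

\begin{prop}\label{prop:gauge}
The map $u$ can be chosen so that, for large $r$, every $A_\xi$ is smooth, coclosed and of zero flux, and $|A|\le r^C$.
\end{prop}

\begin{proof}
\textbf{Step 1.} We first arrange only that $|A|\le r^C$. Embed $N$ in a group $U$ of unipotent upper triangular matrices. A Malcev basis of the Lie algebra of $U$ passing through $\n$ gives a polynomial retraction $\Pi\colon U\to N$ that commutes with left multiplication by $N$ \cite[Sections 1.1--1.2]{CG}. Since $U$ is an affine space of matrices, we may define
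$$u(x)=\Pi\Big(\frac{\sum_gw_g(x)\rho(g)}{\sum_gw_g(x)}\Big),\qquad w_g(x)=\Big(\frac{\eta\,r(x)}2-d\big(x,g\tilde\gamma(r(x))\big)\Big)_+.$$
This map is equivariant, and the denominator is at least $\eta r/4$ for large $r$. To estimate $A$, we may assume that $x$ is within $\eta r/4$ of $\tilde\gamma(r(x))$. Then only elements of $S(r(x))$ contribute. The group $\Gamma$ has polynomial growth, and the matrices $\rho(g)$ are unipotent upper triangular. So, by Proposition \ref{prop:group}(2), both the number of these elements and the entries of $\rho(g)$ are bounded by a power of $r$. The same then holds for $|u|$, $|du|$ and $|A|$.

\textbf{Step 2.} Let $F$ be a measurable $1$-form with $|F|\le r^C$. We find a function $\phi$ near infinity such that $F+d\phi$ is weakly coclosed with zero flux, and $\int_{\Omega_j}|d\phi|^2\le2^{Cj}$.

Fix $K$ with $\int r^{-K}|F|^2<\infty$. For regular values $t_*<T$, let $\phi_T$ minimize $\int|F+d\phi|^2$ on $\{t_*\le b\le T\}$. Let $\omega(t)$ be log-linear on each $[t_j,t_{j+1}]$ with $\omega(t_j)=2^{-Kj}$, and modify it to be constant on the first three and last three such intervals meeting $[t_*,T]$. Test the Euler--Lagrange equation with
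$$\psi=\omega(b)\phi_T-\int_{t_*}^b\omega'\,\overline{\phi_T}\,dt,\qquad d\psi=\omega\,d\phi_T+\omega'\,(\phi_T-\overline{\phi_T}\circ b)\,db.$$
We have $|\omega'|W\le C\omega/r$. Applying Lemma \ref{lem:average} on each $\Omega_j$ where $\omega'\ne0$, we obtain
$$\int\omega|d\phi_T|^2\le\int\omega|F||d\phi_T|+C\eps_*\int\omega\big(|F|^2+|d\phi_T|^2\big).$$
Here $C$ is independent of $t_*$ and $T$, and $\eps_*\to0$ as $t_*\to\sup b$. Fix $t_*$ with $C\eps_*\le1/4$. Then $\int\omega|d\phi_T|^2$ is bounded independently of $T$. Let $d\phi$ be a weak local limit as $T\to\sup b$. The form $F+d\phi$ is orthogonal to $d\psi$ for every compactly supported Lipschitz $\psi$ on $\{b\ge t_*\}$, including those that do not vanish on $\Sigma_{t_*}$. Hence it is coclosed and has zero flux.

\textbf{Step 3.} Suppose that $A_1,\dots,A_{i-1}$ have the required properties and $|A|\le r^C$. Apply Step 2 to $F=A_i$. By \eqref{eq:MC}, the differential of $A_i+d\phi$ is smooth and polynomially bounded. By elliptic regularity and Lemma \ref{lem:moser}, so is $A_i+d\phi$ itself. Thus $\phi$ is locally Lipschitz and polynomially bounded. Replace $u$ by $u\exp(\phi X_i)$, so that $A$ becomes $\operatorname{Ad}(\exp(-\phi X_i))A+d\phi\,X_i$. This fixes $A_1,\dots,A_{i-1}$, replaces $A_i$ by $A_i+d\phi$, and preserves polynomial growth. Induction on $i$ finishes the proof.
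\end{proof}

\subsection{Decay of the Lie bracket}
Fix $A$ as in Proposition \ref{prop:gauge}, and set
$$e_j(\xi)=\Big(\avg_{\Omega_j}|A_\xi|^2\Big)^{1/2},\qquad\xi\in\n^*,$$
in the original units. If $e_j$ is a norm on a subspace $V$, we write $|\cdot|_j$ for the induced norm on $\Lambda^2V$.

\begin{prop}\label{prop:bracket}
For all large $j$, $e_j$ is a norm on $\n^*$, and for all $\xi\in\n^*$,
\begin{equation}\label{eq:bracket}
c\,e_j(\xi)\le e_{j+1}(\xi)\le Ce_j(\xi),\qquad|\partial\xi|_j\le C2^{-j}e_j(\xi).
\end{equation}
\end{prop}

We first record what the conclusion gives on one of the subspaces $V_i$.

\begin{lem}\label{lem:frame}
Suppose that Proposition \ref{prop:bracket} holds on $V_i$. In units at scale $2^j$, let $\beta_1,\dots,\beta_i$ be a basis of $\{A_\xi:\xi\in V_i\}$ that is orthonormal for $\avg_{\Omega_j}\langle\cdot,\cdot\rangle$. Let $G=(\langle\beta_k,\beta_l\rangle)$ and $P=(P_{\beta_k\beta_l})$. Then on $\{1/4\le r\le8\}$,
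$$\sup|\beta_k|+\|\nabla\beta_k\|\le C,\qquad\|\beta_k(\nu)\|+\|\iota_{\nabla b}d\beta_k\|+\|G-P\circ b\|\le C\eps,\qquad cI\le P\le CI.$$
\end{lem}

\begin{proof}
By \eqref{eq:MC} and \eqref{eq:bracket}, each $d\beta_k$ is a combination of the forms $\beta_l\wedge\beta_{l'}$ with bounded constant coefficients. After an orthogonal change of basis, we may assume that the basis is adapted to $V_1\subseteq\dots\subseteq V_i$, so that only $l,l'<k$ occur. The first part of \eqref{eq:bracket} bounds $\|\beta_k\|$ on $\{1/16\le r\le32\}$. Apply Lemma \ref{lem:forms} to $\beta_1,\beta_2,\dots$ in turn, on slightly decreasing annuli. This gives the bounds on $\beta_k$, $\nabla\beta_k$, $\beta_k(\nu)$ and $G-P\circ b$, and hence those on $\iota_{\nabla b}d\beta_k$ and $\sup P$. The lower bound on $P$ is Lemma \ref{lem:gronwall}, applied to unit combinations of the $\beta_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bracket}]
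The statement is trivial on $V_0=0$. Assume it on $V_{i-1}$, and let $0\ne\xi\in V_i$. All constants and thresholds below are independent of $\xi$.

\textbf{Step 1: the bracket estimate.} Work in units at scale $2^j$, with the forms $\beta_k$ of Lemma \ref{lem:frame} for $V_{i-1}$. We have $F:=dA_\xi=\sum_{k<l}c_{kl}\beta_k\wedge\beta_l$ for some constants $c_{kl}$; put $L^2=\sum c_{kl}^2$. By that lemma,
\begin{equation}\label{eq:F}
\sup|F|+\|\nabla F\|\le CL,\qquad\|\iota_{\nabla b}F\|\le CL\eps\qquad\text{on }\{1/4\le r\le8\}.
\end{equation}
Let $\chi(r)$ be a fixed nonzero Lipschitz cutoff supported in $\{5/4\le r\le7/4\}\subseteq\Omega_j$. Since $G$ is bounded and close in $L^2$ to $P\circ b\ge cI$,
$$cL^2\le\int\chi^2|F|^2=\int\langle A_\xi,d^*(\chi^2F)\rangle\le CL\|A_\xi\|_{\Omega_j}.$$
Thus $L\le C\|A_\xi\|_{\Omega_j}$. In the original units, this is $|\partial\xi|_j\le C2^{-j}e_j(\xi)$.

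\textbf{Step 2: polynomial bounds.} We claim that, for some $K$ and all large $j$,
\begin{equation}\label{eq:poly}
2^{-Kj}|\xi|\le e_j(\xi)\le2^{Kj}|\xi|.
\end{equation}
The upper bound is part of Proposition \ref{prop:gauge}. By the inductive hypothesis, $|\partial\xi|\le2^{Cj}|\partial\xi|_j$. Decompose $\xi=\xi_0+\xi_1$ with $\partial\xi_0=0$ and $|\xi_1|\le C|\partial\xi|$. Step 1 gives $|\xi_1|\le2^{Cj}e_j(\xi)$, and therefore $e_j(\xi_0)\le2^{Cj}e_j(\xi)$. By Lemma \ref{lem:moser}, the periods of the closed form $A_{\xi_0}$ on $S(3\cdot2^{j-1})$ are at most $C2^je_j(\xi_0)$. By Proposition \ref{prop:group}(2), its periods on $S(s_1)$ are at most $2^{Cj}e_j(\xi_0)$. Since $\rho(S(s_1))$ spans $N/[N,N]$, these periods control $|\xi_0|$. This proves \eqref{eq:poly}; in particular, $e_j$ is a norm on $V_i$.

\textbf{Step 3: a three-annulus argument.} Write $e_j=e_j(\xi)$. There is $C_0$ such that, for each $\Lambda\ge1$ and all $j\ge j(\Lambda)$,
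\begin{equation}\label{eq:three}
\max(e_{j-1},e_{j+1})\le\Lambda e_j\quad\Longrightarrow\quad\min(e_{j-1},e_{j+1})\ge e_j/C_0.
\end{equation}
To see this, pass to units at scale $2^j$ and normalize $\alpha=A_\xi$ by $\avg_{\Omega_j}|\alpha|^2=1$. By the hypothesis, \eqref{eq:F} and Step 1, Lemmas \ref{lem:forms} and \ref{lem:gronwall} apply on $\{0.6\le r\le3.5\}$. So on $\{3/4\le r\le3\}$ the function $|\alpha|^2$ is $C_\Lambda\eps$-close in $L^2$ to $P_{\alpha\alpha}\circ b\ge c$, with $c$ independent of $\Lambda$. This set contains a definite fraction of the volume of both $\Omega_{j-1}$ and $\Omega_{j+1}$, which gives \eqref{eq:three}.

Fix $\Lambda>\max(C_0,2^K)$, and increase $j(\Lambda)$ so that \eqref{eq:poly} holds for $j\ge j(\Lambda)$. If $e_{j+1}>\Lambda e_j$ for such a $j$, then \eqref{eq:three} at the index $j+1$ forces $e_{j+2}>\Lambda e_{j+1}$. Iterating contradicts the upper bound in \eqref{eq:poly}. Likewise, if $e_j>\Lambda e_{j+1}$, then $e_k>\Lambda e_{k+1}$ for all $j(\Lambda)\le k\le j$. Hence $e_{j+1}\le C\Lambda^{-j}|\xi|$, which contradicts the lower bound in \eqref{eq:poly} when $j$ is large. This completes the induction.
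\end{proof}

\subsection{Proof of the Growth Theorem}\label{subsec:length}
By Lemma \ref{lem:frame}, the formula $P(t)(\xi,\xi')=P_{A_\xi A_{\xi'}}(t)$ defines an absolutely continuous path of inner products on $\n^*$ for $t\ge t_{j_0}$, where $j_0$ is large. On $[t_j,t_{j+1}]$ it is comparable to $e_j^2$. Let $Q(t)$ be the dual inner product on $\n$. Since $\partial$ is minus the transpose of $\mu$, Proposition \ref{prop:bracket} gives
\begin{equation}\label{eq:decay}
|\mu|_{Q(t_j)}\le C2^{-j}.
\end{equation}

\begin{prop}\label{prop:length}
The length of $Q(t)$ over $[t_j,t_{j+1}]$ is at most
$$\int_{t_j}^{t_{j+1}}\sqrt{f/a}\,dt+C\sqrt{\eps(2^j/100)}.$$
\end{prop}

\begin{proof}
Both the length and the integral are unchanged when we pass to units at scale $2^j$. Replacing $\Hess b$ by $H$ changes $\Hess b(\beta_k,\beta_l)$ by at most $C|\Hess b|(|\beta_k(\nu)|+|\beta_l(\nu)|)$. Hence \eqref{eq:stress} and Lemma \ref{lem:frame} give
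$$\tfrac12P'_{kl}(t)=-\int_{\Sigma_t}H(\beta_k,\beta_l)\frac{dA}W+\mathcal E_{kl}(t),\qquad\int_{t_j}^{t_{j+1}}|\mathcal E|\,dt\le C\eps.$$
For a fixed $t$, make a bounded change of basis so that $P(t)=I$. Given a symmetric matrix $(z_{kl})$ of Hilbert--Schmidt norm one, let $Z=\sum z_{kl}\beta_k\otimes\beta_l$. Then $|Z|^2=\tr(zGzG)\le1+C|G-P(t)|$. Since $\int_{\Sigma_t}W\,dA=1$,
$$a(t)\int_{\Sigma_t}|Z|^2\,dA\le1+\theta(t),\qquad\theta(t)=C\int_{\Sigma_t}\big(|W-a(t)|+|G-P(t)|\big)\,dA.$$
By Lemmas \ref{lem:a} and \ref{lem:frame}, $\int_{t_j}^{t_{j+1}}\theta\,dt\le C\eps$. The Cauchy--Schwarz inequality gives
$$\Big|\int_{\Sigma_t}\langle H,Z\rangle\frac{dA}W\Big|\le f^{1/2}\Big(\int_{\Sigma_t}|Z|^2\,dA\Big)^{1/2}\le\sqrt{f/a}+\sqrt{f\theta/a}.$$
Taking the supremum over $z$, we see that the speed \eqref{eq:speed} is at most $\sqrt{f/a}+C\sqrt{f\theta}+C|\mathcal E|$. As $\int f\,dt\le C$, the last two terms have integral at most $C\sqrt\eps$.
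\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
We use the original units. Since $v$ is doubling, it suffices to treat $s=2^j$. Let
$$\tau(t)=1+\int_{t_{j_0}}^t\frac{dt'}{a(t')}.$$
By Lemmas \ref{lem:b} and \ref{lem:a}, $t_{j+1}-t_j$ is comparable to $s^2/v(s)$, and $a$ is comparable to $s/v(s)$ on $[t_j,t_{j+1}]$. Hence $\tau(t_j)$ is comparable to $s$. Using $a''\ge f$ and $a'\le0$, and integrating by parts,
$$\int_{t_{j_0}}^{t_j}\tau f\,dt\le\big[\tau a'\big]_{t_{j_0}}^{t_j}-\int_{t_{j_0}}^{t_j}\frac{a'}a\,dt\le\log\frac{v(s)}s+C=:Y.$$
Moreover, $\int_{t_{j_0}}^{t_j}dt/(a\tau)=\log\tau(t_j)\le\log s+C$. By Cauchy--Schwarz and Proposition \ref{prop:length},
$$\dist(Q,Q(t_j))\le\sqrt{Y(\log s+C)}+C(1+\mathcal I),\qquad\mathcal I=\int_{s_1}^s\sqrt{\eps(\sigma)}\,\frac{d\sigma}\sigma.$$
On the other hand, Lemma \ref{lem:convex} and \eqref{eq:decay} give $\dist(Q,Q(t_j))\ge\sqrt\kappa\log s-C$, where $\kappa=\kappa(Q)$. Since
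$$2\sqrt{Y(\log s+C)}\le\kappa^{-1/2}Y+\kappa^{1/2}(\log s+C),$$
we obtain $Y\ge\kappa\log s-C(1+\mathcal I)$. This is the asserted inequality.
\end{proof}

\subsection{Structure of the groups at infinity}

\begin{proof}[Proof of Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}, assuming Theorem \ref{thm:thin}]
We may assume $n\ge2$. Fix a compact set $K$ and a ray $\gamma$, and take its initial point as $p$. For large $s_0$, the component $E$ of $M\setminus\overline{B_{s_0}}(p)$ containing the tail of $\gamma$ misses $K$ and is thin. In Theorem \ref{thm:C} this follows from the hypothesis. In Theorems \ref{thm:A} and \ref{thm:B} it follows from Theorem \ref{thm:thin}, which also shows that $\mathcal I$ is bounded.

By Proposition \ref{prop:group}, the images of $\pi_1(E_s)$ in $\pi_1(M\setminus K)$ stabilize to a quotient of $\Gamma(E)$. This proves semistability, and shows that the group at infinity is finitely generated and virtually nilpotent. So it has a finite-index subgroup $\Lambda$ that is a lattice in a simply connected nilpotent Lie group $N$. Apply Lemma \ref{lem:cover} to the preimage of $\Lambda$ in $\Gamma(E)$, and Theorem \ref{thm:growth} to the resulting finite cover. For every non-abelian simply connected quotient $N'$ of $N$, and every left-invariant metric $Q$ on $N'$, we get
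\begin{equation}\label{eq:final}
\vol B_{3s}(p)\ge c\,s^{1+\kappa(Q)}e^{-C\mathcal I}.
\end{equation}
Since $\mathcal I=o(\log s)$, Theorem \ref{thm:C} follows.

In Theorem \ref{thm:A}, $\mathcal I$ is bounded, and $\kappa(Q)\ge1/3$ by Lemma \ref{lem:convex}. So \eqref{eq:final} is impossible, and $N$ is abelian.

In Theorem \ref{thm:B}, \eqref{eq:final} gives $\kappa(N')\le\alpha-1<1/2$ for all such $N'$. By Lemma \ref{lem:small}, $N$ is abelian or is the product of the three-dimensional Heisenberg group with $\R^k$. A lattice in the latter contains $H^3(\Z)\times\Z^k$ with finite index.
\end{proof}

\section{Slow volume growth implies thinness}\label{sec:thin}

We prove Theorem \ref{thm:thin} by showing that a distant ball with two almost Euclidean directions has large volume. We write $d_x=d(x,\cdot)$.

\subsection{A volume estimate by contact sets}

\begin{prop}\label{prop:ABP}
There are $\zeta(n),c(n)>0$ with the following property. Let $M^n$ be complete with $\Ric\ge0$, and let $p,q\in M$ with $D=d(p,q)\ge\zeta^{-1}$. Suppose that $u\colon B_2(q)\to\R^k$ is harmonic, where $2\le k\le n$, and that on $B_2(q)$:\\
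(1) $|\nabla(e\cdot u)|^2\le1+\zeta$ for all unit vectors $e$, and $\avg|\langle\nabla u_i,\nabla u_j\rangle-\delta_{ij}|\le\zeta$;\\
(2) $\big||u|-d_q\big|\le\zeta$ and $|u_1-(d_p-D)|\le\zeta$.\\
Then for all $0<\tau\le\zeta$,
$$\vol B_1(q)\ge c\,D^{-n}\tau^{-3/2}\vol B_\tau(p).$$
\end{prop}

\begin{proof}
\textbf{Step 1: a family of test functions.} Let $\mathcal V$ consist of the vectors $e_i$ and $(e_i+e_j)/\sqrt2$, $i<j$, and put
$$\psi=|u|^2+\sum_{e\in\mathcal V}\big(1+\zeta-|\nabla(e\cdot u)|^2\big).$$
Each term in the sum is nonnegative and, by the Bochner formula, superharmonic. Thus $\Delta\psi\le4n$. Let $c_0=c_0(n)$ be small, and take $\zeta$ much smaller. For $x\in\overline{B_\tau}(p)$ and
$$\lambda=(\lambda_0,\lambda')\in\mathcal B=[1,2]\times\{\lambda'\in\R^k:|\lambda'+e_1|\le c_0\},$$
define on $\overline{B_1}(q)$
$$f_\lambda=\lambda_0\psi+\lambda'\cdot u,\qquad\Phi_{x,\lambda}=\frac{d_x^2}{2D}+f_\lambda.$$
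By (2), $\Phi_{x,\lambda}=D/2+\lambda_0\psi+(\lambda'+e_1)\cdot u+O(\zeta)$. By (1) and volume comparison, there is a point near $q$ where $\psi\to0$ as $\zeta\to0$. Comparing with this point, we find that $\psi(z)\le3c_0$ at every minimum point $z$ of $\Phi_{x,\lambda}$. So $z$ is an interior point, and
\begin{equation}\label{eq:gram}
|\nabla(h\cdot u)|^2(z)\ge|h|^2/2\qquad\text{for all }h\in\R^k.
\end{equation}
At $z$, the function $d_x^2$ is touched from below by a smooth function. Hence $z$ is not in the cut locus of $x$ \cite[Proposition 2.5]{CMS}. The Hessian of $\Phi_{x,\lambda}$ at $z$ is nonnegative, and by Laplacian comparison its trace is at most $9n$.

\textbf{Step 2: the contact sets are large.} Let $Z$ be the compact set of pairs $(z,\lambda)$ such that $z$ minimizes $\Phi_{x,\lambda}$ for some $x\in\overline{B_\tau}(p)$. For such a pair,
$$x=T_\lambda(z):=\exp_z(D\nabla f_\lambda(z)).$$
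The Jacobian of $T_\lambda$ at $z$ is the Jacobian of $\exp_z$ times $\det(D\Hess\Phi_{x,\lambda})$; see \cite{Cab}. The first factor is at most $1$ by Bishop's inequality, and the second is at most $(9D)^n$. Since $T_\lambda$ maps the slice $Z_\lambda$ onto $\overline{B_\tau}(p)$,
\begin{equation}\label{eq:contact}
\vol Z_\lambda\ge(9D)^{-n}\vol B_\tau(p)\qquad\text{for all }\lambda\in\mathcal B.
\end{equation}

\textbf{Step 3: the contact sets have small overlap.} The function $m(\lambda)=\min\Phi_{p,\lambda}$ is concave. Let $z_0$ be a minimum point for $\lambda$, and let $h\in\R^k$ be small. Evaluating at $\exp_{z_0}(-\nabla(h\cdot u)/9n)$, and using the Hessian bound and \eqref{eq:gram}, we get
$$m(\lambda_0,\lambda'+h)\le m(\lambda)+h\cdot u(z_0)-\frac{|h|^2}{36n}+O(|h|^3).$$
As such an upper barrier exists at every point, $m+|\lambda'|^2/36n$ is concave in $\lambda'$.

Fix $z$. Since $|\Phi_{x,\lambda}-\Phi_{p,\lambda}|\le2\tau$, every $\lambda$ with $(z,\lambda)\in Z$ satisfies
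\begin{equation}\label{eq:two}
0\le\Phi_{p,\lambda}(z)-m(\lambda)\le4\tau,\qquad\big||\nabla f_\lambda(z)|-d_p(z)/D\big|\le\tau.
\end{equation}
The first condition defines a convex subset of $\mathcal B$. By uniform concavity, its slices at fixed $\lambda_0$ have diameter at most $C\sqrt\tau$. So it lies in the $C\sqrt\tau$-neighborhood $\mathcal T$ of a segment joining two of its points with extreme $\lambda_0$. The convex body $\mathcal T\subseteq\R^{k+1}$ has boundary area at most $C\tau^{(k-1)/2}\le C\tau^{1/2}$.

The function $L(\lambda)=|\nabla f_\lambda(z)|$ is a seminorm. Its positive level sets bound convex sets, so each has area at most $C\tau^{1/2}$ inside $\mathcal T$. Under the second condition in \eqref{eq:two}, homogeneity gives $|\nabla L|\ge L/|\lambda|\ge1/6$. By the coarea formula, the set $\{\lambda:(z,\lambda)\in Z\}$ has measure at most $C\tau^{3/2}$. Together with \eqref{eq:contact} and Fubini's theorem, this proves the proposition.
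\end{proof}

\subsection{Proof of thinness}

\begin{proof}[Proof of Theorem \ref{thm:thin}]
Choose $\delta\in(0,1)$ with $(n+3/2)\delta<3/2-\alpha$. We claim that $d(y,\gamma)\ne d_p(y)^{1-\delta}$ whenever $d_p(y)$ is large.

Suppose instead that equality holds at points $y_i$ with $R_i=d_p(y_i)\to\infty$. Let $x_i$ be a point of $\gamma$ closest to $y_i$, and rescale $(M,x_i)$ by $R_i^{\delta-1}$. A subsequence converges to a product $\R\times Y$ \cite{CC96}, where $Y$ is not a point. As in the proof of Proposition \ref{prop:group}, the rescaled functions $d_p-d_p(x_i)$ converge to the $\R$-coordinate. The limit has a regular point \cite{CC97}, and its tangent cone there is $\R^k$ with $k\ge2$.

Take points $q_i$ converging to this point, and let $\ell_i=c_1R_i^{1-\delta}$, with $c_1>0$ small and fixed. After rescaling $M$ by $\ell_i^{-1}$, a large ball about $q_i$ is close to a Euclidean $k$-ball, with $d_p-d_p(q_i)$ close to the first coordinate. The harmonic splitting maps of \cite{CC96}, with the sharp gradient bound of \cite[Lemma 3.34]{CN}, then satisfy the hypotheses of Proposition \ref{prop:ABP} for large $i$. Here $D\to\infty$ and $D\le CR_i^\delta$. Taking $\tau=\ell_i^{-1}$ and scaling back, we obtain
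$$\vol B_{2R_i}(p)\ge\vol B_{\ell_i}(q_i)\ge c\,R_i^{-n\delta}\ell_i^{3/2}\vol B_1(p)\ge c\,R_i^{3/2-(n+3/2)\delta}.$$
This contradicts the volume bound, and the claim follows.

Let $s_0$ be large. By connectedness, $d(y,\gamma)<d_p(y)^{1-\delta}$ on the whole component of $M\setminus\overline{B_{s_0}}(p)$ containing the tail of $\gamma$. Hence $d(y,\gamma(d_p(y)))\le2d_p(y)^{1-\delta}$. When $d_p(y)$ is large, a geodesic realizing this distance stays in the component. Therefore $\eps(s)\le2s^{-\delta}$ for large $s$.
\end{proof}

\appendix

\section{Small values of \texorpdfstring{$\kappa$}{kappa} and model ends}\label{sec:app}

Let $\mathfrak h_{2m+1}$ be the Heisenberg Lie algebra of dimension $2m+1$. Write $\n^1=\n$ and $\n^{i+1}=[\n,\n^i]$.

\begin{lem}\label{lem:small}
If a nilpotent Lie algebra $\n$ is neither abelian nor of the form $\mathfrak h_3\oplus\R^k$, then it has a non-abelian quotient with $\kappa\ge1/2$.
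\end{lem}

\begin{proof}
The bracket embeds $(\n^2/\n^3)^*$ as a nonzero space $\mathcal W$ of $2$-forms on $\n/\n^2$. In each model below, the standard orthonormal basis diagonalizes $\Ric$, so that $\kappa(Q)=|w|^{-2}$ with $w$ as in \eqref{eq:weight}. Abelian factors do not affect this value.

\textit{Case 1.} Some form in $\mathcal W$ has rank $2m\ge4$. Then $\n$ has a quotient $\mathfrak h_{2m+1}\oplus\R^k$, for which $|w|^2=1+2/m\le2$.

\textit{Case 2.} All nonzero forms in $\mathcal W$ have rank $2$, and $\dim\mathcal W\ge2$. Two independent forms in $\mathcal W$ then have a common linear factor. So $\n$ has a quotient whose only nonzero brackets are $[X_1,X_2]=X_4$ and $[X_1,X_3]=X_5$. Here $w=(-1,-\frac12,-\frac12,\frac12,\frac12)$ and $|w|^2=2$.

\textit{Case 3.} The space $\mathcal W$ is spanned by one form of rank $2$. Then $\n/\n^3=\mathfrak h_3\oplus\R^k$, so $\n^3\ne0$. Let $\n'$ be the quotient of $\n$ by a hyperplane of $\n^3$ containing $\n^4$. In the associated graded algebra of $\n'$, the Jacobi identity shows that the factor $\R^k$ is central. In a suitable basis, the only nonzero brackets are therefore $[X_1,X_2]=X_3$ and $[X_1,X_3]=X_4$. Here $w=(-1,-\frac12,0,\frac12)$ and $|w|^2=3/2$. Rescaling the layers of $\n'$ makes its structure constants converge to the graded ones. By continuity, $\kappa\ge2/3$ for $\n'$.
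\end{proof}

Recall that a left-invariant metric is a \emph{nilsoliton} if its Ricci endomorphism has the form $\lambda I+\mathcal D$, with $\mathcal D$ a derivation. The construction below contains the Heisenberg domain wall metrics; see \cite{GR,GLPS} for these and related examples.

\begin{prop}\label{prop:model}
Let $Q$ be a nilsoliton on $N$ with $\kappa=\kappa(Q)<1$, and let $\Lambda\subseteq N$ be a lattice. Then $E=(1,\infty)\times(\Lambda\backslash N)$ has a Ricci-flat metric making it a thin end with $\Gamma(E)=\Lambda$ and $v(s)=c\,s^{1+\kappa}$.
\end{prop}

\begin{proof}
Scale $Q$ so that $\scal=-\kappa(1-\kappa)$, and set $B=\kappa\Ric/\scal$. Then $\tr B=\tr B^2=\kappa$ and $\Ric=-(1-\kappa)B$. Since $\tr(\Ric\circ\mathcal D)=0$ for every derivation \cite{Lau}, we have $|\Ric|^2=\lambda\scal$, and so $B-I$ is a derivation. Hence $Q_r=Q(r^B\cdot,r^B\cdot)$ differs from $r^2Q$ by an automorphism commuting with $B$, and its Ricci endomorphism is $r^{-2}\Ric$.

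In the metric $dr^2+Q_r$, the level sets of $r$ have shape operator $B/r$. The radial Ricci curvature is $r^{-2}(\tr B-\tr B^2)=0$. The tangential part is $r^{-2}(\Ric+B-\kappa B)=0$. The mixed part vanishes by the contracted Bianchi identity for $Q_r$. Finally, the level sets have volume $c\,r^\kappa$ and diameter $O(r^{\sqrt\kappa})$, because the eigenvalues of $B$ are at most $\sqrt\kappa<1$.
\end{proof}

\end{document}
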